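# Colesanti's Poincaré inequality beyond the logarithmic constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colesanti proved that a natural quadratic form on the boundary of a convex body is nonnegative. The recently proved logarithmic Brunn–Minkowski inequality raises the lower bound from $0$ to $\int\psi^2/h$. We strengthen this bound in three ways. We add an explicit remainder with a dimension-free constant. We bound sums of higher eigenvalues, sharply up to an absolute factor. We show that the coefficient of $\int\psi^2/h$ can be increased, uniformly over all bodies of a given dimension, when $\psi$ annihilates quadratic polynomials. The last result gives an $L_p$ Brunn–Minkowski inequality with $p<0$ under irreducible symmetry.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body, translated so that its centroid is $0$. Let $\mu$ be the uniform probability measure on $K$, and $\mathrm{Cov}$ its covariance matrix. On $\partial K$, let $\nu$ be the outer unit normal and put
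$$h=\langle x,\nu\rangle,\qquad dw=\frac{h\,d\mathcal H^{n-1}}{|K|},\qquad \|\beta\|_w^2=\int\beta^2dw .$$
Thus $w$ is the cone-volume measure, normalized to have total mass $n$.

A *test function* is $\beta=(f/h_K)\circ\nu$, where $f$ is a difference of support functions. Using mixed volumes, put
$$Q(\beta)=-n(n-1)V(f,f,K,\dots,K)/|K| .$$
If $K$ is of class $C^2_+$ and $\psi=h\beta$, then
$$|K|\,Q(\beta)=\int_{\partial K}\Big(\langle (D\nu)^{-1}\nabla\psi,\nabla\psi\rangle-\operatorname{tr}(D\nu)\psi^2\Big)d\mathcal H^{n-1}.$$
In this case we admit every $\beta\in H^1(\partial K)$ as a test function. Finally, put
$$m_0=\int\beta\,dw,\qquad m_1=\int x\beta\,dw,\qquad q_\beta(x)=m_0+\langle \mathrm{Cov}^{-1}m_1,x\rangle,$$
and define the *deficit*
$$\mathcal D(\beta)=Q(\beta)-\|\beta\|_w^2+\int q_\beta^2\,d\mu .$$
It is unchanged when a constant is added to $\beta$.

### Known results

Colesanti [C] proved that $Q(\beta)\ge0$ when $m_0=0$. Kolesnikov and Milman extended this to weighted manifolds [KM1]. For symmetric $K$ and even $\beta$ with $m_0=0$, they proved $Q\ge cn^{-3/2}\|\beta\|_w^2$, and identified $Q\ge\|\beta\|_w^2$ as the local form of the logarithmic Brunn–Minkowski conjecture of Böröczky, Lutwak, Yang and Zhang [KM2, BLYZ]. Van Handel [vH] proved that local form for zonoids.

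In September 2026, OpenAI [O] proved the conjecture for all symmetric bodies. Liu, Sun and Xiong [LSX] extended it to centered bodies and determined the equality cases of the global inequality. They show that
$$a\longmapsto\log\min_{y}\int_{[e^a]}e^{-\langle y,x\rangle}dx$$
is concave on $C(S^{n-1})$, where $[f]=\{x:\langle x,u\rangle\le f(u)\ \forall u\in S^{n-1}\}$. The second variation of this functional at $\log h_K$ is $-\mathcal D$. The strongest previous form of Colesanti's inequality known to me is therefore
$$\mathcal D(\beta)\ge0. \tag{1}$$

### New results

Let $\beta^*:(0,n)\to\mathbb R$ be the nondecreasing rearrangement of $\beta$ with respect to $w$, and put
$$\mathcal R(\beta)=\sum_{i=1}^n\min_{t\in\mathbb R}\int_{i-1}^i(\beta^*(s)-t)^2ds .$$

**Theorem 1.** For every centered convex body and every test function,
$$\mathcal D(\beta)\ge\tfrac1{24}\mathcal R(\beta).$$

In Colesanti's setting, if $\int_{\partial K}\psi=0$ and $\int_{\partial K}x\psi=0$, this reads
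$$\int_{\partial K}\langle (D\nu)^{-1}\nabla\psi,\nabla\psi\rangle-\int_{\partial K}\operatorname{tr}(D\nu)\psi^2\ \ge\ \int_{\partial K}\frac{\psi^2}{h}+\frac{|K|}{24}\,\mathcal R\Big(\frac\psi h\Big). \tag{2}$$
The condition $\int x\psi=0$ costs nothing: it is achieved by subtracting a function $\langle y,\nu\rangle$, which changes neither $\int\psi$ nor the left side. The remainder is positive for every nonconstant $\beta\in H^1(\partial K)$, because such a function cannot take only finitely many values.

**Theorem 2.** If the test functions $\beta_1,\dots,\beta_N$ are orthonormal in $L^2(w)$, then
$$\sum_{j=1}^N\mathcal D(\beta_j)\ \ge\ \max\Big\{\frac{N-n}{61},\ N-\frac{n(n+1)}2\Big\}.$$

Both theorems are sharp up to absolute factors in every dimension (Section 7). The constant $1/24$ cannot be replaced by a number larger than $2$. For each $N$ with $n\le N\le2n$, the sum in Theorem 2 can equal $2(N-n)$.

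For $K$ of class $C^2_+$, let
$$0=\lambda_0<\lambda_1=\dots=\lambda_n=n-1<\lambda_{n+1}\le\cdots$$
be the eigenvalues of the form $Q+(n-1)\|\cdot\|_w^2$ in $L^2(w)$. This is the spectrum of the Hilbert–Brunn–Minkowski operator [KM2], normalized as in [M]. Colesanti's theorem says $\lambda_1\ge n-1$, and (1) gives $\lambda_{n+1}\ge n$.

**Corollary 3.** For centered $K$ of class $C^2_+$ we have $\lambda_{n+1}>n$, and
$$\lambda_{2n+k-1}\ge n+\frac{k}{61(n+k)}\qquad(k\ge1).$$
In particular, $\lambda_{3n-1}\ge n+1/122$. The index $2n$ is the first at which a bound larger than $n$ holds uniformly in $K$.

For the next result, put
$$m_2(\beta)=\int x\otimes x\,\beta\,dw-\int x\otimes x\,q_\beta\,d\mu,\qquad c_n=\big(2(n+1)^2\big)^{-100}.$$

**Theorem 4.** If $m_2(\beta)=0$, then $\mathcal D(\beta)\ge c_n\|\beta\|_w^2$. In particular, if $\psi$ annihilates all polynomials of degree at most $2$, the left side of (2) is at least $(1+c_n)\int_{\partial K}\psi^2/h$.

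**Corollary 5.** Let a finite group $\Gamma\subset O(n)$ act irreducibly on $\mathbb R^n$, and let $K,L$ be $\Gamma$-invariant convex bodies. For $-c_n\le p<0$ and $0\le t\le1$,
$$\Big|\big[((1-t)h_K^p+th_L^p)^{1/p}\big]\Big|\ \ge\ \big((1-t)|K|^{p/n}+t|L|^{p/n}\big)^{n/p}.$$

For general symmetric bodies this fails for every $p<0$, already for boxes. The exponent in $c_n$ is not optimized, and I do not know whether $c_n$ can be replaced by an absolute constant.

**Method.** The fields $E,B,W$ and the operator $A(A-1)$ below come from the moment-map argument of [O] and its nonsymmetric version in [LSX], where a retained remainder yields the equality cases. Formula (11) is a boundary version of their sum-of-squares identity. The new steps are its nonlinear extension (12), the commutator estimate in Section 5, and the rigidity estimate in Section 6. We do not use (1) in the proofs.

## 2. Polytopes and the Kähler–Einstein metric

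### Reduction

We prove Theorem 4 under the weaker hypothesis
$$|\mathrm{Cov}^{-1/2}m_2(\beta)\,\mathrm{Cov}^{-1/2}|_{HS}\le\tfrac14\|\beta\|_w . \tag{3}$$
If $m_2(\beta)=0$ and $\beta\neq0$, then (3) holds for all sufficiently good approximations below.

For $C^2_+$ bodies, all our quantities are continuous on $H^1$, and smooth functions on the sphere are differences of support functions. So it suffices to treat such differences.

Any finitely many convex bodies can be approximated simultaneously by simple, strongly isomorphic polytopes [S, Theorem 2.4.15]. Mixed volumes converge, and so do boundary integrals of continuous functions of $(x,\nu)$ [S, Theorem 4.2.1]. The remainder also converges. Indeed, $\mathcal R(\beta)^{1/2}$ is the quadratic Wasserstein distance from $\beta_\#w$ to the set of sums of $n$ unit point masses.

After recentering, we may thus assume that $K$ is a simple polytope
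$$P=\{x:\ell_a(x)\ge0\ \ \forall a\},\qquad \ell_a=1-\langle\xi_a,x\rangle,$$
and that $\beta$ has a constant value $\beta_a$ on each facet $F_a$. Moreover,
$$Q(\beta)=-\frac1{|P|}\frac{d^2}{dt^2}\Big|_{t=0}|P_t|,\qquad P_t=\{\ell_a+t\beta_a\ge0\ \ \forall a\}.$$
Since $P$ is simple, all quantities depend continuously on the $\xi_a$. Perturbing and recentering once more, we take the $\xi_a$ rational. In Theorem 2, orthonormality is restored by Gram–Schmidt.

On $F_a$ we have $\nu\,d\mathcal H^{n-1}/|P|=\xi_a\,dw$. We write $C^\infty(P)$ for functions smooth up to the boundary.

**Lemma 6.** If $W\in C^\infty(P;\mathbb R^n)$ and $\langle W,\xi_a\rangle=\beta_a$ on each $F_a$, then
$$Q(\beta)=\int\big(\operatorname{tr}((DW)^2)-(\operatorname{div}W)^2\big)d\mu .$$

*Proof.* We have $\ell_a(x+tW)+t\beta_a=\ell_a(x)(1+O(t))$ uniformly on $P$. For small $t$, the map $x\mapsto x+tW$ is therefore a diffeomorphism of $P$ onto $P_t$. Differentiate $|P_t|/|P|=\int\det(I+tDW)\,d\mu$ twice. ∎

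### The metric

We use the theorem of Wang and Zhu in the form given by Legendre [L, Theorem 1.6 and §2]. Because the centroid of $P$ is $0$, the soliton vector in that theorem vanishes, and it gives the following.

*There is a function $G$, with $D^2G>0$ in the interior of $P$, such that*
$$G-\sum_a\ell_a\log\ell_a\in C^\infty(P),\qquad \log\det D^2G=\langle x,DG\rangle-G+\text{const}. \tag{4}$$
*The matrix $\tau=(D^2G)^{-1}$ extends smoothly to $P$, and $\tau\xi_a=0$ on $F_a$.*

Repeated coordinate indices are summed. Differentiating (4) gives $\partial_j\tau^{ij}=-x^i$. Put
$$Af=-\operatorname{div}(\tau Df)=\langle x,Df\rangle-\tau^{ij}f_{ij}.$$
Since the $\xi_a$ are rational, $G$ defines a Kähler metric on a compact toric orbifold. Its invariant smooth functions are $C^\infty(P)$, and its Laplacian acts on them as a constant multiple of $A$ (see [L, §§2–3]). By elliptic theory, each of the symmetric operators $A$ and $A(A-1)$ maps $C^\infty(P)$ onto the smooth functions orthogonal in $L^2(\mu)$ to its kernel.

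Give the interior of $P$ the Riemannian metric $g=D^2G$. From now on, $\nabla$ is its Levi-Civita connection, while $D$ and $\partial$ are ordinary derivatives. The symbol $|\cdot|$ denotes the Hilbert–Schmidt norm of a tensor with respect to $g$, and $\|\cdot\|$ the corresponding $L^2(\mu)$ norm.

By (4), $DG$ pushes $\mu$ to a multiple of $e^{-G^*}dz$, where $G^*$ is the Legendre transform. The Brascamp–Lieb inequality [BL, Theorem 4.1] for that measure reads
$$\operatorname{Var}_\mu F\le\|\nabla F\|^2 \tag{5}$$
for bounded locally Lipschitz $F$.

For pointwise computations we make a linear change of coordinates so that $\tau=I$ at the given point. In these *normalized coordinates*, the tensor $C_{ijk}=\partial_k\tau^{ij}=-G_{ijk}$ is totally symmetric. Write $C_k=(C_{ijk})_{ij}$. The Christoffel symbols are $-\frac12C_{ijk}$, so an endomorphism field $M$ satisfies
$$\nabla_kM=\partial_kM-\tfrac12[C_k,M]. \tag{6}$$

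We will often apply an $O(n)$-equivariant $L$-Lipschitz map pointwise to tensor fields. This multiplies the norm of the covariant derivative by at most $L$ almost everywhere, as one sees in an orthonormal frame parallel at the point.

## 3. The deficit identity and its nonlinear extension

For $u_0\in C^\infty(P)$, put
$$u=\sum_a\beta_a\ell_a\log\ell_a+u_0,\qquad E=\tau D^2u,\qquad B=E\tau,\qquad W^i=-\partial_jB^{ij}.$$

**Lemma 7.** The fields $E,B,W$ are smooth on $P$. The endomorphisms $E$ and $DW$ are self-adjoint for $g$. On $F_a$,
$$\xi_a^TE=\beta_a\xi_a^T,\qquad\langle W,\xi_a\rangle=\beta_a .$$
If $M$ is a smooth matrix field on $P$ with $\xi_a^TM=\gamma_a\xi_a^T$ on each $F_a$, then
$$\int\operatorname{tr}(DW\,M)\,d\mu=\int\beta\gamma\,dw+\int\partial_kB^{ij}\,\partial_jM^k_i\,d\mu . \tag{7}$$
One can choose $u_0$, linearly in $\beta$, so that
$$\|DW\|^2=\mathcal D(\beta)+\|\beta\|_w^2,\qquad 2\int B\,d\mu=m_2(\beta). \tag{8}$$

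*Proof.* The fields $\eta_a=\tau\xi_a/\ell_a$ are smooth on $P$, and
$$E=\sum_b\beta_b\,\eta_b\xi_b^T+\tau D^2u_0 .$$
So $E,B,W$ are smooth. On $F_a$ we have $\xi_a^T\tau=0$, hence $\langle\xi_a,\eta_b\rangle=0$ for $b\ne a$. Taking $u=G$, for which $E=I$, shows that $\langle\xi_a,\eta_a\rangle=1$ there. Thus $\xi_a^TE=\beta_a\xi_a^T$ on $F_a$.

Since $B\xi_a=\ell_aE\eta_a$, on $F_a$ we have
$$B\xi_a=0,\qquad\partial_k(B\xi_a)=-(\xi_a)_k\,E\eta_a .$$
As $B$ is symmetric, this gives $\langle W,\xi_a\rangle=\beta_a$. It also gives (7): on integrating by parts in $x^j$, the boundary integrand is $\xi_a^TME\eta_a=\gamma_a\beta_a$.

The tensor $\tau^{kl}\partial_l\tau^{ij}$ is totally symmetric. Together with $\partial_j\tau^{ij}=-x^i$, this yields
$$\partial_jB^{ij}=\tau^{im}\partial_m\big(\tau^{kl}u_{kl}-\langle x,Du\rangle+u\big).$$
Hence $W=\tau Dv$ with $v=(A-1)u$, and $\operatorname{div}W=-A(A-1)u$. In normalized coordinates, both $E=D^2u$ and $DW=D^2v+v_kC_k$ are symmetric.

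For $F\in C^\infty(P)$, two integrations by parts give
$$\int F\beta\,dw=\int F\operatorname{div}W\,d\mu+\int\operatorname{tr}(B\,D^2F)\,d\mu. \tag{9}$$
Taking $\beta=0$ and $u_0=F$, we obtain
$$\int F\,A(A-1)F\,d\mu=\|AF\|^2-\|\nabla F\|^2=\|\tau D^2F\|^2 . \tag{10}$$
So the kernel of $A(A-1)$ consists of the affine functions. We can therefore choose $u_0$, linearly in $\beta$, to make $\operatorname{div}W$ affine.

Now (9) with affine $F$ gives $\operatorname{div}W=q_\beta$. Lemma 6 gives the first identity in (8), and (9) with quadratic $F$ gives the second. ∎

We fix this choice of $u_0$.

**Proposition 8.** We have
$$\mathcal D(\beta)=\|DW-E\|^2+2\|\nabla E\|^2 . \tag{11}$$
For every $\Psi\in C^1(\mathbb R)$ whose derivative is $1$-Lipschitz,
$$\Big|\int\Psi(\beta)\,dw-\int\operatorname{tr}\Psi(E)\,d\mu\Big|\le\|DW-E\|\,\|\Psi'(E)\|+6\|\nabla E\|^2 . \tag{12}$$
Pointwise, in normalized coordinates,
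$$\sum_k|[C_k,E]|^2\le12|\nabla E|^2,\qquad\sum_k|\partial_kE|^2\le4|\nabla E|^2 . \tag{13}$$

*Proof.* First let $\Psi$ be any polynomial, and put $\chi(t)=t\Psi'(t)-\Psi(t)$. Apply (7) with $M=\Psi'(E)$. Apply it again with $M=\chi(E)$ to the potential $G$ in place of $u$; for that potential the boundary function is $1$, and the fields $B,W$ are $\tau,x$. Subtracting gives
$$\int\Big(\operatorname{tr}\Psi(E)+\operatorname{tr}\big((DW-E)\Psi'(E)\big)\Big)d\mu-\int\Psi(\beta)\,dw=\int J_\Psi\,d\mu, \tag{14}$$
where
$$J_\Psi=\partial_kB^{ij}\,\partial_j\Psi'(E)^k_i-\partial_k\tau^{ij}\,\partial_j\chi(E)^k_i .$$

Take normalized coordinates in which $E=\operatorname{diag}(t_1,\dots,t_n)$ at the point. Without summation,
$$\partial_jE^k_i=u_{ijk}+C_{ijk}t_i,\qquad\partial_kB^{ij}=u_{ijk}+C_{ijk}(t_i+t_j).$$
Put $t_{ik}^\theta=(1-\theta)t_i+\theta t_k$. Every polynomial $f$ satisfies $\partial_jf(E)^k_i=\partial_jE^k_i\int_0^1f'(t_{ik}^\theta)\,d\theta$. Since $\chi'(t)=t\Psi''(t)$, we get
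$$J_\Psi=\int_0^1\sum_{i,j,k}\Psi''(t_{ik}^\theta)\,\big(u_{ijk}+C_{ijk}t_i\big)\big(u_{ijk}+C_{ijk}(t_j+\theta(t_i-t_k))\big)\,d\theta .$$

With $s=(t_i+t_j+t_k)/3$, define tensors $Z,Y_1,Y_2,Y_3$ whose $ijk$ entries are, respectively,
$$u_{ijk}+C_{ijk}s,\qquad C_{ijk}(t_i-s),\qquad C_{ijk}(t_j-s),\qquad C_{ijk}(t_k-s).$$
The tensor $Z$ is symmetric. The $Y_r$ are obtained from one another by permuting indices, and they sum to zero. Hence $Z\perp Y_r$, the $Y_r$ have a common squared norm $y$, and $\langle Y_r,Y_{r'}\rangle=-y/2$ for $r\ne r'$.

Put $z=|Z|^2$. By (6), $\nabla E=Z-\frac12Y_3$. Therefore
$$|\nabla E|^2=z+\tfrac y4,\qquad\sum_k|\partial_kE|^2=z+y,\qquad\sum_k|[C_k,E]|^2=3y,$$
which proves (13).

The two factors in $J_\Psi$ are $Z+Y_1$ and $Z+Y_2+\theta(Y_1-Y_3)$. Their inner product is $z-\frac y2+\frac32\theta y$. For $\Psi(t)=t^2$ this gives $J_\Psi=2|\nabla E|^2$, and (14) becomes
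$$\|\beta\|_w^2=2\int\operatorname{tr}(DW\,E)\,d\mu-\|E\|^2-2\|\nabla E\|^2 . \tag{15}$$
Together with (8), this proves (11).

The squared norms of the two factors are $z+y$ and $z+(1+3\theta^2)y$. So if $|\Psi''|\le1$ on an interval containing the spectrum of $E$, then
$$|J_\Psi|\le z+\tfrac32y\le6|\nabla E|^2 .$$
This proves (12) for such polynomials. The spectra of $E$ and the values of $\beta$ lie in a fixed compact interval. Approximating $\Psi'$ there by its Bernstein polynomials, which are again $1$-Lipschitz, proves (12) in general. ∎

By (15), $\beta\neq0$ implies $E\not\equiv0$. Put $\kappa=\|\nabla E\|^2/\|E\|^2$. Then (15) gives
$$\|\beta\|_w^2\le2\|DW\|\|E\|-(1+2\kappa)\|E\|^2\le\frac{\|DW\|^2}{1+2\kappa}.$$
By (8), this is the comparison
$$\frac{\mathcal D(\beta)}{\|\beta\|_w^2}\ \ge\ 2\,\frac{\|\nabla E\|^2}{\|E\|^2}. \tag{16}$$

## 4. Proof of Theorem 1

Put $\alpha=\|DW-E\|$ and $\varepsilon=\|\nabla E\|$. Write $d_2$ for the quadratic Wasserstein distance between measures of mass $n$ on $\mathbb R$.

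Let $t_1(x)\le\dots\le t_n(x)$ be the eigenvalues of $E(x)$, and put $\sigma=\sum_i(t_i)_\#\mu$. The ordered spectrum of a symmetric matrix is a $1$-Lipschitz function of the matrix, by the Hoffman–Wielandt inequality. Thus (5) gives $\sum_i\operatorname{Var}_\mu t_i\le\varepsilon^2$. So $\sigma$ is within distance $\varepsilon$ of a sum of $n$ unit point masses, and
$$\mathcal R(\beta)^{1/2}\le\omega+\varepsilon,\qquad\text{where }\omega=d_2(\beta_\#w,\sigma).$$

We bound $\omega$ by choosing $\Psi$ in (12), in the spirit of Rio's comparison of Wasserstein and Zolotarev distances [R]. Let $\sigma^*:(0,n)\to\mathbb R$ be the nondecreasing quantile function of $\sigma$. Put
$$c=\tfrac12(\beta^*+\sigma^*),\qquad d=\tfrac12(\beta^*-\sigma^*),$$
so that $\int_0^nd^2=\omega^2/4$. Monotonicity gives $|d(s)-d(s')|\le|c(s)-c(s')|$. Hence there is a $1$-Lipschitz function $\varphi$ on $\mathbb R$ with $\varphi(c(s))=d(s)$ for all $s$.

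Let $\Psi'=\varphi$. Then
$$\Psi(\beta^*)-\Psi(\sigma^*)=\int_{c-d}^{c+d}\varphi\ \ge\ 2d^2-d^2=d^2,\qquad|\varphi(\sigma^*)|\le2|d| .$$
The second inequality gives $\|\Psi'(E)\|\le\omega$. So (12) yields $\omega^2/4\le\alpha\omega+6\varepsilon^2$, and consequently
$$\mathcal R(\beta)^{1/2}\le2\alpha+\sqrt{4\alpha^2+24\varepsilon^2}+\varepsilon .$$
Cauchy–Schwarz with weights $2,5,1$, followed by (11), gives
$$\mathcal R(\beta)\le8\Big(2\alpha^2+\frac{4\alpha^2+24\varepsilon^2}5+\varepsilon^2\Big)\le24(\alpha^2+2\varepsilon^2)=24\,\mathcal D(\beta).\qquad∎$$

## 5. Proof of Theorem 2 and Corollary 3

The map $\beta\mapsto E$ is linear and injective. Choose an $L^2(\mu)$-orthonormal basis $E_1,\dots,E_N$ of the image of $\operatorname{span}(\beta_j)$, and put $\mathcal E=\sum_j\|\nabla E_j\|^2$. By (16) and the min–max principle, each eigenvalue of $\mathcal D$ on this span is at least twice the corresponding eigenvalue of $\|\nabla\cdot\|^2$ on the image. Taking traces,
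$$\sum_j\mathcal D(\beta_j)\ge2\mathcal E . \tag{17}$$

The idea is that nearly parallel fields of this kind nearly commute, while commuting symmetric matrices span a space of dimension at most $n$. We use the Araki–Yamagami inequality [AY]: on complex rectangular matrices, the map $X\mapsto(X^*X)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert–Schmidt norm.

### Step 1. The pointwise Gram matrix

Let $\Phi(x)$ be the linear map from $\mathbb R^N$ to the self-adjoint endomorphisms at $x$ that sends $e_j$ to $E_j(x)$. Put $H=(\Phi^*\Phi)^{1/2}$ and $\bar H=\int H\,d\mu$. Then $\int H^2d\mu=I$, so $0\le\bar H\le I$. By (5) and [AY],
$$N-\operatorname{tr}\bar H^2=\int|H-\bar H|^2d\mu\le2\mathcal E .$$

The rank of $H$ is at most $r=n(n+1)/2$. Hence
$$\operatorname{tr}\bar H^2=\int\operatorname{tr}(\bar HH)\,d\mu\le\sqrt r\int|\bar HH|\,d\mu\le\sqrt{r\operatorname{tr}\bar H^2}.$$
So $2\mathcal E\ge N-r$, which proves the second bound of the theorem.

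The singular values $\sigma_1,\dots,\sigma_N$ of $\Phi$ also satisfy
$$\int\sum_j(1-\sigma_j)^2d\mu=2(N-\operatorname{tr}\bar H)\le2(N-\operatorname{tr}\bar H^2)\le4\mathcal E . \tag{18}$$

### Step 2. Normalized commutators

Let $\theta=\sqrt{9/11}$. Obtain $X=(X_1,\dots,X_N)$ from $\Phi$ by replacing each $\sigma_j$ with $\min(\sigma_j,\theta)$. This is the nearest-point projection onto an operator-norm ball, so $|\nabla X|\le|\nabla\Phi|$. Also, $X$ is $\Phi$ composed with a contraction of $\mathbb R^N$. Hence (13) gives
$$\delta^2:=\sum_{j,k}|[C_k,X_j]|^2\le12|\nabla\Phi|^2 . \tag{19}$$

Work in an orthonormal frame. Put $S=(\sum_jX_j^2)^{1/2}$, let $S^+$ be its pseudoinverse, and define
$$T_{jl}=X_jS^+X_l,\qquad v_{jl}=T_{jl}-T_{lj}.$$
If $\mathbf X$ is the $n\times nN$ matrix $(X_1\cdots X_N)$, the block matrix $(T_{jl})$ equals $(\mathbf X^T\mathbf X)^{1/2}$. Thus the family $v=(v_{jl})$ is bounded and locally Lipschitz, and
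$$\sum_{j,l}|T_{jl}|^2=|X|^2,\qquad|\nabla v|\le2\sqrt2\,|\nabla\Phi| . \tag{20}$$

We claim that
$$\tfrac12|v|^2\ge|X|^2-n\theta^2 . \tag{21}$$
Choose the frame so that $S^+=\operatorname{diag}(s_b^+)$. The matrix $\rho_{ab,cd}=\sum_j(X_j)_{ab}(X_j)_{cd}$ satisfies $0\le\rho\le\theta^2I$ on $\mathbb R^{n\times n}$. Using $2xy\le x^2+y^2$, the symmetries of $\rho$, and $\rho^2\le\theta^2\rho$, we find
$$\begin{aligned}\sum_{j,l}\langle T_{jl},T_{lj}\rangle&=\sum_{a,b,c,d}\rho_{ab,cd}\,\rho_{bc,da}\,s_b^+s_d^+\le\sum_{a,b,c,d}\rho_{ab,cd}^2\,(s_b^+)^2\\&\le\theta^2\sum_{a,b}\rho_{ab,ab}\,(s_b^+)^2=\theta^2\operatorname{tr}\big(S^2(S^+)^2\big)\le n\theta^2 .\end{aligned}$$
With (20), this proves (21).

### Step 3. The commutators nearly annihilate $C$

Write $|Cv|^2=\sum_{j,l,k}|C_kv_{jl}|^2$. We claim that
$$|Cv|\le(4+3\sqrt2)\,\delta . \tag{22}$$

Put $V_j=X_jS^+$. Then $X_j=V_jS$ and $\sum_jV_j^TV_j\le I$. Apply [AY] to the block columns $(X_j)_j$ and $(e^{itC_k}X_je^{-itC_k})_j$, and let $t\to0$. This gives $\sum_k|[C_k,S]|^2\le2\delta^2$.

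Let $M^{(a)}$ denote the action of a matrix $M$ on slot $a$ of a 3-tensor. Since $C$ is totally symmetric, for $a\ne b$ we have
$$\sum_l|(X_l^{(a)}-X_l^{(b)})C|^2=\delta^2,\qquad|(S^{(a)}-S^{(b)})C|\le\sqrt2\,\delta .$$
Consider the family $V_j^{(a)}X_l^{(b)}C$, with the $\ell^2$ norm over $(j,l)$. There are two ways to modify it.

1. Moving $X_l$ to another slot changes it by at most $\delta$.
2. For $a\ne b$, replacing it by $V_l^{(b)}X_j^{(a)}C$ changes it by at most $\sqrt2\,\delta$. Indeed, the difference is $V_j^{(a)}V_l^{(b)}(S^{(b)}-S^{(a)})C$.

The following chain of operators, applied to $C$, uses four moves of the first kind and three of the second:
$$\begin{aligned}V_j^{(1)}X_l^{(1)}&\to V_j^{(1)}X_l^{(2)}\to V_l^{(2)}X_j^{(1)}\to V_l^{(2)}X_j^{(3)}\to V_j^{(3)}X_l^{(2)}\\&\to V_j^{(3)}X_l^{(1)}\to V_l^{(1)}X_j^{(3)}\to V_l^{(1)}X_j^{(1)} .\end{aligned}$$
Its endpoints differ by $v_{jl}^{(1)}C$. Since $v_{jl}$ is antisymmetric, this family has norm $|Cv|$, which proves (22).

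### Step 4. Integration

Let $M$ be a Lipschitz endomorphism field with compact support in the interior of $P$. Since $\partial_j\partial_k\tau^{ij}=-\delta^i_k$ and $\operatorname{tr}(C_k[C_k,M])=0$,
$$\int\operatorname{tr}M\,d\mu=\int\partial_k\tau^{ij}\,\partial_jM^k_i\,d\mu=\int\sum_k\operatorname{tr}(C_k\nabla_kM)\,d\mu .$$
Take $M=\zeta\sum_{j,l}v_{jl}v_{jl}^*$, where $0\le\zeta\le1$ is a cutoff. Then
$$\int\zeta|v|^2d\mu\le2\|Cv\|\,\|\nabla v\|+\sup|v|\;\|Cv\|\,\|\nabla\zeta\| .$$

Use $\zeta_R=\prod_a\phi(-R^{-1}\log\ell_a)$, where $\phi$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. Since $|\nabla\log\ell_a|^2=\langle\tau\xi_a,\xi_a\rangle/\ell_a^2=O(1/\ell_a)$, we have $\|\nabla\zeta_R\|^2=O(1/R)$. Let $R\to\infty$. By (19), (20) and (22),
$$\tfrac12\|v\|^2\le\|Cv\|\,\|\nabla v\|\le(4+3\sqrt2)\sqrt{12}\cdot2\sqrt2\;\mathcal E\le81\,\mathcal E .$$

For every $\sigma\ge0$,
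$$\min(\sigma,\theta)^2\ge\theta^2-\frac{\theta^2}{1-\theta^2}(1-\sigma)^2 .$$
For $\sigma\le\theta$, the difference of the two sides is $(\sigma-\theta^2)^2/(1-\theta^2)$; for $\sigma>\theta$ the inequality is immediate. As $\theta^2/(1-\theta^2)=9/2$, (18) gives $\|X\|^2\ge N\theta^2-18\mathcal E$.

Integrating (21), we obtain $\frac9{11}(N-n)\le99\,\mathcal E$. Thus $N-n\le121\,\mathcal E$, and (17) completes the proof of Theorem 2. ∎

### Proof of Corollary 3

The eigenfunctions for $\lambda_0$ are the constants, and those for $n-1$ are the functions $\langle y,\nu\rangle/h$. Let $N\ge2$ and $\lambda=\lambda_{n+N-1}$. For $\beta$ in the span of eigenfunctions for $\lambda_{n+1},\dots,\lambda_{n+N-1}$, put
$$\beta'=\beta-\langle m_1(\beta),\nu\rangle/h .$$
Then $q_{\beta'}=0$, $Q(\beta')=Q(\beta)$ and $\|\beta'\|_w\ge\|\beta\|_w$. Hence
$$\mathcal D(\beta')\le(\lambda-n)\|\beta'\|_w^2 .$$
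For $N=2$, Theorem 1 now gives $\lambda_{n+1}>n$.

The functions $\beta'$ and the constants span an $N$-dimensional space on which $\mathcal D\le(\lambda-n)\|\cdot\|_w^2$. Theorem 2 with $N=n+k$ gives the stated bound.

On the cube, the $2n$-dimensional space of facet functions satisfies $Q\le\|\cdot\|_w^2$, as one sees by differentiating the volume of a box. By continuity and min–max, $\lambda_{2n-1}\to n$ along centered $C^2_+$ bodies tending to the cube. ∎

## 6. Proof of Theorem 4 and Corollary 5

We need a refinement of (5). It is a version of an inequality of Klartag and Kolesnikov [KK].

**Lemma 9.** Let $F$ be Lipschitz with compact support in the interior of $P$. Suppose that $\nabla_kF=\alpha_k+\operatorname{tr}(C_kN)$ in orthonormal frames, for a covector field $\alpha$ and an endomorphism field $N$. Then
$$(\operatorname{Var}_\mu F)^{1/2}\le\|\alpha\|+2\|N\| .$$
The same holds for vector-valued $F$, with squared norms summed over components.

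*Proof.* Let $f\in C^\infty(P)$. Lemma 6, applied to $\tau Df$ with $\beta=0$, gives $\|D(\tau Df)\|=\|Af\|$. In normalized coordinates, $D(\tau Df)=D^2f+f_kC_k$. By (10), both $\|\nabla f\|$ and $\|\tau D^2f\|$ are at most $\|Af\|$. So $\|f_kC_k\|\le2\|Af\|$, and
$$\int F\,Af\,d\mu=\int g(\nabla F,\nabla f)\,d\mu\le(\|\alpha\|+2\|N\|)\,\|Af\| .$$
The functions $Af$ are dense among functions of mean zero, which proves the scalar case. The vector case follows by Minkowski's inequality. ∎

### Bounds on $\tau$

Choose coordinates with $\mathrm{Cov}=I$, and write $|\cdot|_0$ for the Euclidean Hilbert–Schmidt norm. Integration by parts gives $\int\tau\,d\mu=I$.

By [KLS, Theorem 4.1], $P$ contains the unit ball and lies in the ball of radius $n+1$. Klartag's bound for the Hessian of the moment potential [K, Theorem 1] states that $\operatorname{tr}\tau\le2\max_{x\in P}\langle x,x\rangle$. Thus
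$$\operatorname{tr}\tau\le\Lambda:=2(n+1)^2,\qquad\Lambda\ge18 .$$
Put $b=\operatorname{tr}\tau^{-1}=\Delta G$, which tends to infinity at $\partial P$. Every endomorphism $M$ satisfies $|M|=|\tau^{-1/2}M\tau^{1/2}|_0$. Therefore
$$|M|_0^2\le\Lambda b\,|M|^2,\qquad|E\tau|_0\le\Lambda|E|,\qquad|E|^2=\operatorname{tr}E^2\le|E|_0^2 . \tag{23}$$

We also have the tail bound
$$\mu(b>t)\le\Lambda t^{-1/3}\qquad(t\ge1). \tag{24}$$
To prove it, subtract an affine function from $G$ so that $G(0)=0$ and $DG(0)=0$. Then $0\le G\le\langle x,DG\rangle$. The field $\tau DG$ has no flux through $\partial P$, so $\int\langle x,DG\rangle\,d\mu=\int\operatorname{tr}(\tau D^2G)\,d\mu=n$.

The gauge $\|x\|_P$ is convex and $1$-Lipschitz. Hence $\vartheta=(1-\|x\|_P)_+^2$ satisfies $\Delta\vartheta\le2\cdot1_P$ as a distribution. Test this against $G(sx)$ and let $s\uparrow1$. Fatou's lemma gives $\int\vartheta b\,d\mu\le2n$. So for $0<s\le1$,
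$$\mu(b>t)\le\mu(\|x\|_P>1-s)+\frac{2n}{s^2t}\le ns+\frac{2n}{s^2t}.$$
Taking $s=t^{-1/3}$ proves (24).

### Proof of Theorem 4

Assume (3). We may suppose that $\beta\ne0$ and $\mathcal D(\beta)\le\frac14\|\beta\|_w^2$. By (8) and (11),
$$\|E\|\ge\|DW\|-\mathcal D(\beta)^{1/2}\ge\tfrac12\|\beta\|_w .$$
Normalize so that $\|E\|=1$. Then (3) and (8) give $|\int E\tau\,d\mu|_0\le\frac14$. By (16), it suffices to derive a contradiction from the assumption $\|\nabla E\|\le\Lambda^{-50}$.

Let $\pi$ be the nearest-point projection of $\mathbb R^{n\times n}$ onto the $|\cdot|_0$-ball of radius $\Lambda^{12}$. Let $\zeta$ equal $1$ where $b\le\Lambda^{93}$, equal $0$ where $b\ge e\Lambda^{93}$, and be affine in $\log b$ in between. Put
$$F=\zeta\,\pi(E),\qquad\bar F=\int F\,d\mu .$$

In the orthonormal frame formed by the columns of $\tau^{1/2}$, we have $\nabla_k\log b=-\operatorname{tr}(C_k\tau^{-1})/b$, and the matrix $\tau^{-1}/b$ has Hilbert–Schmidt norm at most $1$. Apply Lemma 9 to the entries of $F$, putting the derivative of $\pi(E)$ into $\alpha$ and the derivative of $\zeta$ into $N$. By (13), (23) and (24),
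$$\|\alpha\|\le2(e\Lambda^{94})^{1/2}\|\nabla E\|\le4\Lambda^{-3},\qquad\|N\|\le\Lambda^{12}\mu(b>\Lambda^{93})^{1/2}\le\Lambda^{-3}.$$
Consequently,
$$\Big(\int|F-\bar F|_0^2\,d\mu\Big)^{1/2}\le6\Lambda^{-3}.$$

The set $\Omega=\{b>\Lambda^{18}\}\cup\{|E|^2>\Lambda^5\}$ has measure at most $2\Lambda^{-5}$. Outside $\Omega$ we have $F=E$, by (23). Since $\int\tau\,d\mu=I$,
$$\bar F=\int E\tau\,d\mu+\int_{\Omega^c}(\bar F-F)\tau\,d\mu+\int_\Omega\bar F\tau\,d\mu-\int_\Omega E\tau\,d\mu .$$
It follows that
$$|\bar F|_0\le\tfrac14+6\Lambda^{-2}+2\Lambda^{-4}|\bar F|_0+\sqrt2\,\Lambda^{-3/2},$$
so $|\bar F|_0\le0.3$. By the last inequality in (23),
$$\int|E|\,d\mu\le0.3+6\Lambda^{-3}+\mu(\Omega)^{1/2}<\tfrac12 .$$
But (5), applied to $|E|$, gives $1-(\int|E|\,d\mu)^2\le\Lambda^{-100}$. This is a contradiction. ∎

### Proof of Corollary 5

We follow Putterman's passage from local to global inequalities [P]. Put $h_t=((1-t)h_K^p+th_L^p)^{1/p}$. Take a finite, $\Gamma$-invariant, positively spanning set $U\subset S^{n-1}$, and let
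$$P_t=\{x:\langle x,u\rangle\le h_t(u)\ \ \forall u\in U\},\qquad\mathcal V(t)=|P_t| .$$
The function $\mathcal V$ is $C^1$, because the partial derivatives of volume in the support numbers are the facet areas.

The normal fan of $P_t$ is determined by the signs of finitely many linear forms in $(h_t(u))_{u\in U}$, and these are analytic in $t$. Outside a finite set of parameters, the fan is therefore locally constant. There $h_{P_t}$ is a smooth curve in a finite-dimensional space of differences of support functions.

At such a parameter, let $\beta$ be the test function on $P_t$ given by $f=\partial_th_{P_t}$. On facet normals, $\dot h_t=h_t\beta$ and $\ddot h_t=(1-p)h_t\beta^2$. Hence
$$\mathcal V'/\mathcal V=m_0,\qquad\mathcal V''/\mathcal V=-Q(\beta)+(1-p)\|\beta\|_w^2 .$$

By irreducibility, $P_t$ is centered, $m_1=0$, and both $m_2(\beta)$ and $m_2(1)=2\,\mathrm{Cov}$ are scalar matrices. So $m_2(\beta-s)=0$ for some constant $s$. Theorem 4 gives
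$$\mathcal D(\beta)\ge c_n\|\beta-s\|_w^2\ge c_n\big(\|\beta\|_w^2-m_0^2/n\big).$$
Therefore, for $-c_n\le p<0$,
$$(\mathcal V^{p/n})''=-\frac pn\,\mathcal V^{p/n}\Big(\mathcal D(\beta)+p\big(\|\beta\|_w^2-m_0^2/n\big)\Big)\ge0 .$$
Thus $\mathcal V^{p/n}$ is convex on $[0,1]$. Let $U$ increase to a dense subset of the sphere, so that $P_t$ decreases to $[h_t]$. Raising the resulting convexity inequality to the negative power $n/p$ proves the corollary. ∎

## 7. Sharpness

Let $K$ be the regular simplex of dimension $d$ with inradius $1$. Each facet has $w$-mass $d/(d+1)$, and $\mathrm{Cov}=\frac d{d+2}I$. Every facet function of mean zero has the form $\beta=\langle y,\nu\rangle$. For such a function, $Q=0$, $m_1=y$ and $\|\beta\|_w^2=\langle y,y\rangle$. Hence
$$\mathcal D(\beta)=\tfrac2d\,\|\beta\|_w^2 .$$

For Theorem 1, take $d=n$ and let $\beta$ be the indicator of one facet. Then $\mathcal D(\beta)=2n/(n+1)^2$ and $\mathcal R(\beta)=n/(n+1)^2$. So in every dimension the best constant in Theorem 1 lies between $1/24$ and $2$.

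For Theorem 2, note that $\mathcal D$ has trace $2$ on the facet functions of any simplex, including a segment. Both $\mathcal D$ and $\|\cdot\|_w^2$ are additive over the factors of a Cartesian product. For $1\le k\le n$, a product of $k$ simplices of total dimension $n$ has $N=n+k$ facets. An orthonormal basis of its facet functions therefore satisfies
$$\sum_{j=1}^N\mathcal D(\beta_j)=2k=2(N-n).$$
For $N=n$, the even facet functions of the cube all have zero deficit.
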